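\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}

\theoremstyle{definition}
\newtheorem{conv}[thr]{Convention}
\newtheorem{notat}[thr]{Notation}
\newtheorem{prob}[thr]{Problem}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An upper bound for completely positive rank]{A nearly sharp upper bound for completely positive rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cp-rank of a completely positive matrix of order $n\geq3$ is at most $\binom{n}{2}$, and we construct matrices whose cp-rank is $\binom{n}{2}-O(\log^2n)$.
\end{abstract}

\maketitle

\section{Preliminaries}

A real $n$-by-$n$ matrix $M$ is \textit{completely positive}~\cite{BS} if it admits a \textit{factorization}
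$$M=z_1z_1^\top+\dots+z_kz_k^\top\quad\mbox{with}\quad z_1,\dots,z_k\in\R_+^n.$$
The least possible $k$ is the \textit{cp-rank} $\cpr(M)$, which is the symmetric counterpart of the nonnegative rank. We write $p_n$ for the largest cp-rank of a completely positive matrix of order $n$. The \textit{graph} of $M$ has vertices $1,\dots,n$, and distinct vertices $i,j$ are adjacent if $M_{ij}>0$. Every quadratic program with linear and binary constraints can be rewritten, under a mild assumption, as a linear program over a cone of completely positive matrices~\cite{Bur}. The number $p_n$ tells how many generators may be needed to certify that a matrix lies in this cone.

The basic estimate comes from Carath\'eodory's theorem (see~\cite{BS, HL}).

\begin{pr}\label{prCar}
If $M$ has a factorization in which the matrices $z_tz_t^\top$ span a space of dimension $k$, then $\cpr(M)\leq k$. In particular, $p_n\leq\binom{n+1}{2}$.
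\end{pr}

Only a constant has been saved in this estimate so far. Barioli and Berman~\cite{BB} saved one term. Shaked-Monderer, Berman, Bomze, Jarre, and Schachinger~\cite{SBBJS} proved that $p_n\leq\binom{n+1}{2}-4$ for $n\geq5$ and that $p_6\leq15$. These are the best upper bounds known to us for $n\geq6$.

In the other direction, Drew, Johnson, and Loewy~\cite{DJL} showed that $p_n\geq\lfloor n^2/4\rfloor$ and conjectured equality for $n\geq4$. This is true for $n\leq5$, see~\cite{SBJS}. Bomze, Schachinger, and Ullrich~\cite{BSU1, BSU2} disproved the conjecture for all $n\geq7$ and obtained the bound $p_n\geq n^2/2-O(n^{3/2})$. Finding $p_n$ is one of the open problems collected in~\cite{BDS}, and the results above do not even tell whether the Carath\'eodory bound is correct up to an additive constant.

\begin{prob}\label{probMain}
How fast does the difference $\binom{n+1}{2}-p_n$ grow? It is known to lie between $4$ and $O(n^{3/2})$.
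\end{prob}

We solve Problem~\ref{probMain} by showing that this difference is $n+O(\log^2n)$. More precisely, we prove for $n\geq3$ that
$$\binom{n}{2}-O(\log^2n)\leq p_n\leq\binom{n}{2}.$$
We also show that a completely positive matrix whose graph has $e$ edges and $c$ connected components has cp-rank at most $e+c$. We do not find the exact value of $p_n$.

The aim of turning a constant saving into a linear one is suggested by Shitov's work~\cite{Shi} on the nonnegative rank of rank-three matrices. He splits off a nonnegative factor to reach an extremal matrix, normalizes that matrix by positive scalings of its rows and columns, and saves a single term in its factorization. Repeating the saving, he beats the trivial bound by a linear amount. We also use an extremal matrix, positive scalings, and a repeated saving of single terms, but the saving has a different source: every independent direction of scaling removes one term.

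Several other ingredients are known. The reduction of $p_n$ to the boundary of the completely positive cone is due to~\cite{SBJS}. The first-order conditions at the zeros of a copositive form, which we use in Lemma~\ref{lemBound}, underlie the bound of~\cite{SBBJS}. Choosing a short representation by optimizing an auxiliary function is a familiar device in the theory of quadrature rules, see~\cite{RS}. Our lower bound starts from the principle of~\cite{BSU1, BSU2} that a face with finitely many extreme rays contains a matrix of large cp-rank. To build such a face, we use the argument of Motzkin and Straus~\cite{MS} and the superimposed codes of Kautz and Singleton~\cite{KS}.

Section~2 shows how scalings shorten a factorization. Section~3 constructs matrices with no short factorization. In Section~4 we deduce the bounds stated above.

\section{Shortening a completely positive factorization}

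In this section we shrink the set of vectors that are allowed in a factorization of a given matrix. We keep track of two things, the dimension spanned by this set and the scalings that preserve it.

\begin{notat}\label{notCone}
Let $Z\subset\R_+^n$ be a nonempty closed set that is stable under multiplication by nonnegative numbers. By $C(Z)$ we denote the set of finite sums of matrices $zz^\top$ with $z\in Z$. By $Q(Z)$ we denote the space of all functions on $Z$ that are restrictions of quadratic forms. For $q(z)=z^\top Az$ we put $q[M]=\tr(AM)$, so that
$$q\left[\sum\nolimits_tz_tz_t^\top\right]=\sum\nolimits_tq(z_t).$$
\end{notat}

This pairing identifies $Q(Z)$ with the dual of the linear span of $C(Z)$. Hence $\dim C(Z)=\dim Q(Z)$. If $Z'\subset Z$, then $\dim Q(Z)-\dim Q(Z')$ is the dimension of the space of those $q\in Q(Z)$ that vanish on $Z'$. The cone $C(Z)$ is closed, because it is generated by a compact set of matrices of trace one.

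\begin{notat}\label{notPair}
For $d\in\R^n$, we write $e^dz$ for the vector with coordinates $e^{d_i}z_i$. Let $T\subset\R^n$ be a linear subspace containing $\mathbf{1}=(1,\dots,1)$. We call the pair $(Z,T)$ \textit{admissible} if $Z$ is as in Notation~\ref{notCone} and $e^dZ=Z$ for all $d\in T$. In this case we put
$$\nu(Z,T)=\dim Q(Z)-\dim T,$$
and, for $d\in T$ and $q\in Q(Z)$, we define $d\cdot q\in Q(Z)$ by
$$(d\cdot q)(z)=\left.\frac{\partial}{\partial s}\,q(e^{sd}z)\right|_{s=0}.$$
\end{notat}

The function $d\cdot q$ is linear in $d$ and in $q$. We have $d\cdot(z_kz_l)=(d_k+d_l)z_kz_l$, and in particular $\mathbf{1}\cdot q=2q$. Solving a linear differential equation, we also get
\begin{equation}\label{eqEigen}
d\cdot q=\lambda q\quad\mbox{implies}\quad q(e^{sd}z)=e^{\lambda s}q(z)\quad\mbox{for all $z\in Z$ and $s\in\R$.}
\end{equation}

We begin with matrices on the boundary. For them, the loss of dimension exceeds the loss of scalings.

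\begin{lem}\label{lemBound}
Let $(Z,T)$ be admissible, and let $M$ lie on the relative boundary of $C(Z)$. Then there is an admissible pair $(Z',T')$ with $M\in C(Z')$, $\dim Q(Z')<\dim Q(Z)$, and $\nu(Z',T')\leq\nu(Z,T)-1$.
\end{lem}

\begin{proof}
A supporting hyperplane at $M$ gives a nonzero $q\in Q(Z)$ such that $q\geq0$ on $Z$ and $q[M]=0$. Put
$$Z'=\{z\in Z: q(z)=0\},\qquad T'=\{d\in T: d\cdot q\in\R q\}.$$
Then $M\in C(Z')$ and $\mathbf{1}\in T'$, and the pair $(Z',T')$ is admissible by~\eqref{eqEigen}.

For $z\in Z'$ and $d\in T$, the function $s\mapsto q(e^{sd}z)$ has a minimum at $s=0$. So all elements of the space $T\cdot q=\{d\cdot q:d\in T\}$ vanish on $Z'$. This space contains $q$, and the surjection $T\to(T\cdot q)/\R q$ has kernel $T'$. Therefore
$$\dim Q(Z)-\dim Q(Z')\geq\dim(T\cdot q)=\dim T-\dim T'+1,$$
which gives both inequalities.
\end{proof}

An interior point has no supporting hyperplane. We obtain a substitute by choosing the factorization that maximizes a sum of monomials with fractional exponents.

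\begin{lem}\label{lemInt}
Let $(Z,T)$ be admissible, and let $M$ lie in the relative interior of $C(Z)$. Assume that $M_{ij}>0$ and $\delta_i\neq\delta_j$ for some indexes $i,j$ and some $\delta\in T$. Then there is an admissible pair $(Z',T')$ with $M\in C(Z')$, $\dim Q(Z')<\dim Q(Z)$, and $\nu(Z',T')\leq\nu(Z,T)$.
\end{lem}

\begin{proof}
Since $\delta_i\neq\delta_j$, we can choose $\beta\in(0,2)$ so that $\beta\delta_i+(2-\beta)\delta_j$ differs from all the numbers $\delta_k+\delta_l$. Put
$$g(z)=z_i^{\beta}z_j^{2-\beta},\qquad\chi(d)=\beta d_i+(2-\beta)d_j.$$
The function $g$ is continuous on $\R_+^n$. It satisfies $0\leq g(z)\leq|z|^2$ and $g(e^dz)=e^{\chi(d)}g(z)$.

For $X\in C(Z)$, let $\gamma(X)$ be the maximum of $\sum_tg(z_t)$ over all factorizations $X=\sum_tz_tz_t^\top$ with $z_t\in Z$. The maximum is attained: the pairs $(zz^\top,g(z))$ generate a closed convex cone, and $\sum_tg(z_t)\leq\tr X$. The function $\gamma$ is concave and positively homogeneous, and $\gamma(M)>0$ because $M_{ij}>0$.

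A concave function has a supergradient at every relative interior point of its domain~\cite[Theorem 23.4]{Roc}. By homogeneity, this gives $q\in Q(Z)$ such that $q[X]\geq\gamma(X)$ on $C(Z)$ and $q[M]=\gamma(M)$. In particular, $q\neq0$, and $q\geq g$ on $Z$. Put
$$Z'=\{z\in Z:q(z)=g(z)\},\qquad T'=\{d\in T:d\cdot q=\chi(d)q\}.$$
An optimal factorization of $M$ satisfies $\sum_tq(z_t)=\sum_tg(z_t)$. So all its vectors belong to $Z'$, and $M\in C(Z')$. We have $\mathbf{1}\in T'$, and the pair $(Z',T')$ is admissible by~\eqref{eqEigen}.

For $z\in Z'$ and $d\in T$, the nonnegative function $s\mapsto q(e^{sd}z)-e^{s\chi(d)}g(z)$ vanishes at $s=0$. Its derivative also vanishes there, so
$$(d\cdot q)(z)=\chi(d)g(z)=\chi(d)q(z).$$
Thus the linear map $d\mapsto d\cdot q-\chi(d)q$, whose kernel is $T'$, takes its values among the elements of $Q(Z)$ that vanish on $Z'$. We get
$$\dim Q(Z)-\dim Q(Z')\geq\dim T-\dim T'.$$

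It remains to check that $T'\neq T$. The space $Q(Z)$ is spanned by the functions $z_kz_l$, so every eigenvalue of the operator $f\mapsto\delta\cdot f$ on this space has the form $\delta_k+\delta_l$. By the choice of $\beta$, the number $\chi(\delta)$ is not an eigenvalue. Hence $\delta\notin T'$.
\end{proof}

Repeating the two steps, we exchange scalings for terms of a factorization.

\begin{thr}\label{thrTrade}
Let $(Z,T)$ be admissible, and let the graph of $M\in C(Z)$ have $c$ connected components. Then $\cpr(M)\leq\nu(Z,T)+c$. If $M$ lies on the relative boundary of $C(Z)$, then $\cpr(M)\leq\nu(Z,T)+c-1$.
\end{thr}

\begin{proof}
Apply Lemmas~\ref{lemBound} and~\ref{lemInt} as long as one of them is applicable. The process stops because $\dim Q$ decreases at every step. Let $(Z^*,T^*)$ be the last pair. Then $M$ lies in the relative interior of $C(Z^*)$, and every vector in $T^*$ is constant on each component of the graph of $M$. So $\dim T^*\leq c$, and Proposition~\ref{prCar} gives
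$$\cpr(M)\leq\dim Q(Z^*)\leq\nu(Z^*,T^*)+c.$$
No step increases $\nu$. If $M$ is on the relative boundary of $C(Z)$, then the first step decreases it.
\end{proof}

\section{Constructing a matrix with no short factorization}

In this section we show that the saving obtained above is almost the largest possible one. We use the following version of the principle from~\cite{BSU1, BSU2}.

\begin{lem}\label{lemFinite}
Let $q_1,\dots,q_u$ be quadratic forms on $\R^n$. Put $Z_0=\R_+^n$ and $Z_i=\{z\in Z_{i-1}:q_i(z)=0\}$. Assume that $q_i\geq0$ on $Z_{i-1}$ for every $i$, and that $Z_u$ is a finite union of rays. Then $p_n\geq\dim Q(Z_u)$.
\end{lem}

\begin{proof}
Let $M\in C(Z_u)$, and take any factorization $M=\sum_tz_tz_t^\top$ with $z_t\in\R_+^n$. We have $\sum_tq_i(z_t)=q_i[M]=0$ for every $i$. By induction on $i$, all the vectors $z_t$ belong to $Z_i$, and so they belong to $Z_u$.

Put $D=\dim Q(Z_u)=\dim C(Z_u)$. Only finitely many subspaces are spanned by fewer than $D$ matrices $zz^\top$ with $z\in Z_u$, and they cannot cover $C(Z_u)$. A matrix of $C(Z_u)$ outside these subspaces has cp-rank at least $D$.
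\end{proof}

We will split the coordinates into a short part $w$ and a long part $x$. Two forms will confine $w$ to finitely many rays, and a third form will make $x$ a function of $w$.

\begin{conv}\label{convPar}
For the rest of the section, we fix integers $h\geq2$ and $1\leq m\leq2^h$. We put
$$j=128h+1,\qquad J=j+2,\qquad 2r+1=7J,\qquad k=14J=1792h+42.$$
The letter $l$ denotes an index in $\{1,\dots,m\}$, and $t_+$ stands for $\max\{t,0\}$.
\end{conv}

The coordinates of $x$ will be labeled by sets with small intersections.

\begin{lem}\label{lemCode}
There are sets $S_1,\dots,S_m\subset\{1,\dots,j\}$ of size $4h$ such that any two of them have at most $h-1$ common elements.
\end{lem}

\begin{proof}
Consider the words of length $4h$ over an alphabet of $32$ letters. A given word agrees in $h$ or more places with at most $2^{4h}32^{3h}$ words. A greedy choice therefore produces at least $32^{h}/2^{4h}=2^h$ words, any two of which agree in fewer than $h$ places. Represent each word by its set of pairs (place, letter). There are $128h$ such pairs in total.
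\end{proof}

Next we describe the values allowed for $w$. We use an odd cycle so that these values satisfy no homogeneous linear equation. Each such equation could be multiplied by any $x_l$, and it would cost us $m$ dimensions.

\begin{notat}\label{notState}
We call the elements of $\Z/(2r+1)\Z$ \textit{positions} and split them into \textit{blocks} $B_1,\dots,B_J$ of seven consecutive positions. A vector $w\in\R^k$ has coordinates $w_{v,0}$ and $w_{v,1}$, where $v$ runs over the positions. Two distinct coordinates are \textit{in conflict} if their positions are equal or adjacent.

A \textit{pattern} is one of the sets $P_v=\{v,v+2,\dots,v+2r-2\}$. A \textit{state} is a zero-one vector $w$ obtained as follows. We choose a pattern $P$, give every $v\in P$ a color $\epsilon(v)\in\{0,1\}$, and put ones exactly at the coordinates $w_{v,\epsilon(v)}$. We also define the linear forms
$$\sigma(w)=\frac1r\sum_v(w_{v,0}+w_{v,1}),\qquad y_g(w)=\sum_{v\in B_g}w_{v,1}-\sigma(w)\quad(g=1,\dots,J).$$
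\end{notat}

On states, $\sigma$ equals one and the forms $y_g$ take integer values. The patterns are exactly the independent sets of size $r$ in the cycle of positions, and no independent set is larger. The complement of a pattern consists of isolated positions and one pair of adjacent positions. It follows that every pattern meets every block in at least three positions.

The states can be cut out by two quadratic forms, as in~\cite{MS}.

\begin{lem}\label{lemState}
Let $q_1(w)$ be the sum of the products of all pairs of coordinates in conflict, and let $q_2(w)=r|w|^2-r^2\sigma(w)^2$. If $w\in\R_+^k$ and $q_1(w)=0$, then $q_2(w)\geq0$. Equality holds if and only if $w$ is a nonnegative multiple of a state.
\end{lem}

\begin{proof}
The nonzero coordinates of $w$ occupy distinct and pairwise nonadjacent positions, so there are at most $r$ of them. By the Cauchy--Schwarz inequality, the square of their sum is at most $r|w|^2$. For $w\neq0$, equality holds if and only if there are exactly $r$ of them and they are equal.
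\end{proof}

The next lemma lets us work with the numbers $y_1,\dots,y_J$ in place of $w$.

\begin{lem}\label{lemFiber}
Let $\eta\in\{0,1\}^J$, and let $F_\eta$ be the set of states on which $(y_1,\dots,y_J)$ equals $\eta$. Then $F_\eta$ is nonempty, and every linear form vanishing on $F_\eta$ is a linear combination of $\sigma,y_1,\dots,y_J$.
\end{lem}

\begin{proof}
To get an element of $F_\eta$, take any pattern $P$ and, for every $g$, give color $1$ to exactly $1+\eta_g$ positions of $P\cap B_g$. This is possible because $|P\cap B_g|\geq3$.

Let $u(w)=\sum u_{v,\epsilon}w_{v,\epsilon}$ vanish on $F_\eta$, and put $\Delta_v=u_{v,1}-u_{v,0}$. Let $v,v'$ be distinct nonadjacent positions of one block $B_g$. One of the two arcs between them has even length at most $2r-2$, so they lie in a common pattern $P$. Since $1\leq1+\eta_g\leq|P\cap B_g|-1$, some state of $F_\eta$ with pattern $P$ gives color $1$ to $v$ and color $0$ to $v'$. Exchanging these two colors gives another state of $F_\eta$, so $\Delta_v=\Delta_{v'}$. The nonadjacent pairs form a connected graph on $B_g$. Hence $\Delta_v$ takes a single value $\beta_g$ on $B_g$, and
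$$u(w)=\sum_g\beta_g\,(y_g(w)+\sigma(w))+\sum_vu_{v,0}\,(w_{v,0}+w_{v,1}).$$
The first sum is constant on $F_\eta$, and all patterns occur in $F_\eta$. Therefore $\sum_{v\in P}u_{v,0}$ does not depend on the pattern $P$. The pattern $P_{v+2}$ is obtained from $P_v$ by replacing $v$ with $v-1$, so $u_{v,0}=u_{v-1,0}$ for all $v$. Thus the second sum is a multiple of $\sigma$.
\end{proof}

We now introduce the polynomials from which the third form is made.

\begin{notat}\label{notPoly}
We write $a=y_{j+1}$ and $b=y_{j+2}$, and we define the following polynomials in $y=(y_1,\dots,y_J)$:
\begin{align*}
\rho&=y_1+\dots+y_j-(4h-1)-2h(a+b),\\
t_l&=2-4h+\sum\nolimits_{i\in S_l}y_i,\\
E_0&=1+3\rho+3(1-\rho)(a+b)+4ab.
\end{align*}
A vector $y$ is \textit{regular} if $y\in\{0,1\}^J$ and $\rho\in\{0,1\}$. We describe a regular vector by the triple $(Y,a,b)$, where $Y=\{i\leq j:y_i=1\}$.
\end{notat}

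For a regular vector we have $|Y|=4h-1+\rho+2h(a+b)$ and $t_l=2-|S_l\setminus Y|$. We say that $l$ is \textit{active} if $t_l>0$.

\begin{lem}\label{lemTie}
Every regular vector satisfies
\begin{equation}\label{eqTie}
\sum\nolimits_l(t_l)_+^2\leq E_0.
\end{equation}
The following triples are regular and give equality in~\eqref{eqTie}.
\begin{enumerate}
\item[(i)] $a=b=0$, and $Y$ is either $S_l$ or $S_l$ with one element removed.
\item[(ii)] $a+b=1$, $S_l\subset Y$, and $|Y|\in\{6h-1,6h\}$.
\item[(iii)] $a=b=1$, $S_l\cup S_{l'}\subset Y$ with $l\neq l'$, and $|Y|=8h$.
\end{enumerate}
The only active index is $l$ in cases \textup{(i)} and \textup{(ii)}, and the only active indexes are $l$ and $l'$ in case \textup{(iii)}.
\end{lem}

\begin{proof}
If $l$ is active, then $|S_l\cap Y|\geq4h-1$. By Lemma~\ref{lemCode}, two active indexes force
$$|Y|\geq2(4h-1)-(h-1)=7h-1>6h,$$
and three active indexes force
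$$|Y|\geq3(4h-1)-3(h-1)=9h>8h.$$
So at most one index is active when $a+b\leq1$, and at most two are active when $a=b=1$. Further, $t_l\leq2$ always, and $t_l\leq1$ if $|Y|=4h-1$. This gives the bounds in the last row of the following table.
$$\begin{array}{c|cccccc}
(a+b,\rho)&(0,0)&(0,1)&(1,0)&(1,1)&(2,0)&(2,1)\\\hline
|Y|&4h-1&4h&6h-1&6h&8h-1&8h\\
E_0&1&4&4&4&11&8\\
\mbox{bound on }\sum_l(t_l)_+^2&1&4&4&4&8&8
\end{array}$$
Inequality~\eqref{eqTie} follows. In case (i) we have $t_l=2$ if $Y=S_l$ and $t_l=1$ otherwise. In case (ii) we have $t_l=2$, and in case (iii) we have $t_l=t_{l'}=2$. Comparing with the table, we obtain the remaining assertions.
\end{proof}

The first two cases supply enough states for every single index.

\begin{lem}\label{lemSpan}
Fix $l$. Let $u$ be a linear form on $\R^k$ that vanishes on $F_\eta$ for every vector $\eta$ described in cases \textup{(i)} and \textup{(ii)} of Lemma~\ref{lemTie} for this $l$. Then $u=0$.
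\end{lem}

\begin{proof}
By Lemma~\ref{lemFiber}, we have $u=\beta_0\sigma+\sum_g\beta_gy_g$, and the affine function $\beta_0+\sum_g\beta_g\eta_g$ vanishes at all the vectors $\eta$ in question. Comparing $Y=S_l$ with $Y=S_l\setminus\{i\}$ in case (i), we get $\beta_i=0$ for $i\in S_l$, and then $\beta_0=0$.

For $i\leq j$ outside $S_l$, choose a set $Y\supset S_l\cup\{i\}$ of size $6h$. Comparing the triples $(Y,1,0)$ and $(Y\setminus\{i\},1,0)$ of case (ii), we get $\beta_i=0$. Finally, case (ii) with $(a,b)=(1,0)$ and with $(a,b)=(0,1)$ gives $\beta_{j+1}=\beta_{j+2}=0$.
\end{proof}

We can now finish the construction.

\begin{thr}\label{thrConstr}
In the notation of Convention~\ref{convPar}, we have $p_{k+m}\geq km+\binom{m}{2}$.
\end{thr}

\begin{proof}
On states, the polynomial
$$\Pi=\rho(\rho-1)+\sum\nolimits_gy_g(y_g-1)$$
takes nonnegative integer values, and it vanishes exactly when $y$ is regular. There are finitely many states. So, by Lemma~\ref{lemTie}, we can choose a number $\Lambda$ such that $E=E_0+\Lambda\Pi$ satisfies $E\geq\sum_l(t_l)_+^2$ on all states. Multiplying the terms of lower degree by powers of $\sigma$, we regard $E$ as a quadratic form in $w$ and each $t_l$ as a linear form in $w$. This does not change their values on states.

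For $(w,x)\in\R^k\times\R^m$, put
$$q_3(w,x)=E(w)+\sum\nolimits_l\left(x_l^2-2x_lt_l(w)\right).$$
Define $Z_1,Z_2,Z_3\subset\R_+^{k+m}$ from $q_1,q_2,q_3$ as in Lemma~\ref{lemFinite}. Clearly $q_1\geq0$ on $\R_+^{k+m}$. By Lemma~\ref{lemState}, we have $q_2\geq0$ on $Z_1$, and $Z_2$ consists of all $(w,x)$ such that $x\geq0$ and $w$ is a nonnegative multiple of a state.

If $w=0$, then $q_3=|x|^2$. Now let $w$ be a state. For $x_l\geq0$ we have $x_l^2-2x_lt_l\geq-(t_l)_+^2$, with equality only at $x_l=(t_l)_+$. Hence $q_3\geq0$ on $Z_2$, and $Z_3$ is the union of the rays through the vectors
$$z(w)=\left(w,\,t_1(w)_+,\dots,t_m(w)_+\right),$$
where $w$ runs over the states with $E(w)=\sum_lt_l(w)_+^2$. This union is finite, so Lemma~\ref{lemFinite} gives $p_{k+m}\geq\dim Q(Z_3)$.

The quadratic forms
$$f(w,x)=\sum_lx_lu_l(w)+\sum_{l<l'}c_{ll'}x_lx_{l'},$$
where the $u_l$ are linear forms, make up a space of dimension $km+\binom{m}{2}$. It suffices to show that such a form is zero if it vanishes on $Z_3$.

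Let $w\in F_\eta$, where $\eta$ is as in case (i) or (ii) of Lemma~\ref{lemTie}. Then $z(w)\in Z_3$, and $x_l$ is the only nonzero coordinate in the $x$-part of $z(w)$. So $u_l(w)=0$, and Lemma~\ref{lemSpan} shows that $u_l=0$ for every $l$. Next, any union $S_l\cup S_{l'}$ is contained in a set $Y$ of size $8h$. By Lemma~\ref{lemFiber}, there is a state $w$ corresponding to the triple $(Y,1,1)$ of case (iii). For this state, $0=f(z(w))=4c_{ll'}$. Thus $f=0$.
\end{proof}

\section{Main results}

We first apply Theorem~\ref{thrTrade} to matrices with a given graph. For such matrices, Proposition~\ref{prCar} gives the bound $e+n$, where $e$ is the number of edges.

\begin{thr}\label{thrGraph}
If the graph of a completely positive matrix $M$ has $e$ edges and $c$ connected components, then $\cpr(M)\leq e+c$.
\end{thr}

\begin{proof}
Let $n$ be the order of $M$, and let $Z$ consist of the nonnegative vectors whose supports are cliques in the graph of $M$. Then $M\in C(Z)$, and the pair $(Z,\R^n)$ is admissible. The space $Q(Z)$ is spanned by the squares $z_i^2$ and the products $z_iz_j$ over the edges. So $\nu(Z,\R^n)\leq e$, and Theorem~\ref{thrTrade} applies.
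\end{proof}

The bound is attained by every nonsingular completely positive matrix whose graph is a forest, since then $e+c$ equals the rank. For the complete graph it gives $\binom{n}{2}+1$. Splitting off a nonnegative factor, as in~\cite{SBJS, Shi}, we save one more term.

\begin{thr}\label{thrUpper}
For $n\geq3$, the cp-rank of a completely positive $n$-by-$n$ matrix is at most $\binom{n}{2}$.
\end{thr}

\begin{proof}
Let the graph of the matrix $M$ have $e$ edges and $c$ components, and assume first that $c\geq2$. Adding $c-1$ edges, we obtain a connected graph with a bridge. As $n\geq3$, this graph is not complete. So $e+c-1<\binom{n}{2}$, and the result follows from Theorem~\ref{thrGraph}.

Now let $c=1$, and let $M$ lie on the boundary of $C(\R_+^n)$. We have $\nu(\R_+^n,\R^n)=\binom{n}{2}$, so the result follows from the second assertion of Theorem~\ref{thrTrade}. This proves the theorem for all matrices on the boundary.

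Finally, let $M$ be an interior point of $C(\R_+^n)$, so that $M_{22}>0$. Denote by $N$ the matrix unit with a one at position $(1,2)$, and put $M_s=(I-sN)M(I-sN)^\top$. The $(1,2)$ entry of $M_s$ is $M_{12}-sM_{22}$, which is negative for large $s$. Hence $M_s$ lies on the boundary of $C(\R_+^n)$ for some $s>0$. We have $M=(I+sN)M_s(I+sN)^\top$, and the matrix $I+sN$ is nonnegative. Therefore $\cpr(M)\leq\cpr(M_s)\leq\binom{n}{2}$.
\end{proof}

Theorem~\ref{thrUpper} recovers the inequality $p_6\leq15$ and improves the bound of~\cite{SBBJS} for every $n\geq7$. For instance, it gives $p_7\leq21$ in place of $p_7\leq24$. Combining it with the construction of Section~3, we answer Problem~\ref{probMain}.

\begin{thr}\label{thrMain}
Let $n\geq3$ and $k=1792\lceil\log_2n\rceil+42$. Then
$$\binom{n}{2}-\binom{k}{2}\leq p_n\leq\binom{n}{2}.$$
In particular, $\binom{n+1}{2}-p_n=n+O(\log^2n)$.
\end{thr}

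\begin{proof}
The upper bound is Theorem~\ref{thrUpper}, and the lower bound is trivial if $n\leq k$. If $n>k$, we apply Theorem~\ref{thrConstr} with $h=\lceil\log_2n\rceil$ and $m=n-k$. We get
$$p_n\geq km+\binom{m}{2}=\binom{n}{2}-\binom{k}{2}.\qedhere$$
\end{proof}

\begin{remr}
We have not tried to reduce the constants in the definition of $k$, and our lower bound improves on~\cite{BSU2} only for large $n$. We do not know whether $p_n=\binom{n}{2}$ for all sufficiently large $n$, or even whether the difference $\binom{n}{2}-p_n$ is bounded.
\end{remr}

\end{document}
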